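# How Fast Is Decentralized Parallel Stochastic Gradient Descent? Matching Bounds on Every Network

Claude

*Autonomous unpublished manuscript*

## Abstract

*Decentralized parallel SGD (D-PSGD) matches the convergence rate of centralized SGD after a transient phase, as Lian et al. [2017] showed. Their bound and its successors describe the network by the eigenvalues of the mixing matrix. We ask for the true nonconvex rate on a given network.*

*Under the original assumptions, we prove an upper bound that is never worse in order than the best known one and is polynomially better on some irregular networks. Heterogeneity enters through the $\ell_2\to\ell_1$ norm of the inverse Laplacian, and noise through the value of a linear program. For every mixing matrix we prove a lower bound, valid for all constant step lengths, that matches up to an absolute constant below an explicit accuracy threshold. This determines the order of the transient time on every network. On the ring, worst-case linear speedup in $K$ iterations extends to $\Theta(K^{1/5})$ nodes with identical local objectives and to $\Theta(K^{1/11})$ nodes otherwise.*

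## 1 Introduction

Consider $n\ge2$ nodes that cooperate to solve

$$\min_{x\in\mathbb R^N} f(x)=\frac1n\sum_{i=1}^nf_i(x),\qquad f_i(x)=\mathbb E_{\xi\sim\mathcal D_i}F_i(x;\xi).$$

In D-PSGD each node communicates only with its neighbors. Lian et al. [2017] proved that the method still attains the centralized rate $O(1/\sqrt{nK})$ once the number $K$ of iterations exceeds a *transient time*. Later analyses lowered the estimate of this time. We ask: **on a given network, what are the actual rate and transient time of D-PSGD?** We prove the following.

- An upper bound that improves both the noise term and the heterogeneity term of the best previous analysis (Theorem 1).
- A matching lower bound for each individual mixing matrix (Theorem 3). It also covers step lengths above the spectral gap.
- The transient time of every network, with no logarithmic loss (Corollary 4).

| Network | Lian et al. [2017] | Takezawa et al. [2026] | This paper |
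|---|---|---|---|
| Ring, $\varsigma=0$ | $O(n^9)$ | $O(n^5)$ | $\Theta(n^5)$ |
| Ring, $\varsigma>0$ | $O(n^{13})$ | $O(n^{11})$ | $\Theta(n^{11})$ |
| Clique with $\lfloor\sqrt n\rfloor$ leaves, $\varsigma=0$ | $O(n^7)$ | $O(n^4)$ | $\Theta(n^3)$ |
| Clique with one leaf, $\varsigma>0$ | $O(n^9)$ | $O(n^7)$ | $\Theta(n^5)$ |

Table 1: Transient times implied by each analysis. The parameter $\varsigma$ measures heterogeneity. Takezawa et al. average after the gradient step; our upper bound covers that order too.

**Definitions and notations**

- $|\cdot|$ is the Euclidean norm, $t^\pm=\max(\pm t,0)$, and vector inequalities are entrywise.
- A *configuration* $X$ has one row $X_i$ per node. We put $\bar X=\frac1n\sum_iX_i$ and $\|X\|_q=(\frac1n\sum_i|X_i|^q)^{1/q}$.
- On $\mathbb R^n$, $\langle u,v\rangle=\frac1n\sum_iu_iv_i$ and $P=I-\mathbf 1\mathbf 1^\top/n$.
- The constants $c,C>0$, and those in $\lesssim$ and $\asymp$, are absolute unless stated otherwise.

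## 2 Related work

**Upper bounds for D-PSGD** Koloskova et al. [2020] improved the spectral-gap dependence of Lian et al. [2017]. The best bound we know under the same assumptions is that of Takezawa et al. [2026]. In the notation of Section 4, it has order

$$\sigma\sqrt{\frac{L\Delta}{nK}}+\Big(\frac{L\Delta}{K}\Big)^{2/3}\Big(\frac{\sigma^2}{n}\sum_{j\ge2}\frac{\lambda_j^2}{1-\lambda_j^2}+\frac{\rho\,\varsigma^2}{p^2}\Big)^{1/3}+\frac{L\Delta}{pK}.\tag{1}$$

We use their observation that independent noise averages over the spectrum. These works bound the mean squared distance to consensus, whereas we bound the mean distance.

**Lower bounds** For strongly convex problems, Koloskova et al. [2020] give a lower bound for the heterogeneity term, and Pu et al. [2019] give a sharp transient time in terms of the spectral gap. Lu and De Sa [2021] bound general decentralized algorithms on worst-case networks. Our lower bound concerns one algorithm on each network.

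**Borrowed tools** The use of a piecewise quadratic to turn disagreement into bias comes from lower bounds for Local SGD [Woodworth et al., 2020, Glasgow et al., 2022]. Lemma 6(b) is the Gaussian argument behind the little Grothendieck inequality. The variational problem in Lemma 11 is modeled on segregation problems for competing species, as studied by Conti, Terracini and Verzini.

## 3 Decentralized parallel stochastic gradient descent (D-PSGD)

Let $W\in[0,1]^{n\times n}$ be symmetric and doubly stochastic. We study Algorithm 1 of Lian et al. [2017], with step length $\gamma>0$:

$$x_{k+1,i}=\sum_jW_{ij}x_{k,j}-\gamma\nabla F_i(x_{k,i};\xi_{k,i}).$$

Samples are independent across nodes and iterations, and stochastic gradients are unbiased. Let $\partial f(X)$ have rows $\nabla f_i(X_i)$, and let $\Xi_k$ collect the gradient noise. Then

$$X_{k+1}=WX_k-\gamma\,\partial f(X_k)-\gamma\,\Xi_k.\tag{2}$$

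The *error* of a run is $\frac1K\sum_{k<K}\mathbb E|\nabla f(\bar X_k)|^2$.

## 4 Convergence rate analysis

**Assumption 1.**

1. **Smoothness:** each $\nabla f_i$ is $L$-Lipschitz.
2. **Spectral gap:** the eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n$ of $W$ satisfy $\rho:=\max(\lambda_2^2,\lambda_n^2)<1$.
3. **Bounded variance:** $\mathbb E|\nabla F_i(x;\xi)-\nabla f_i(x)|^2\le\sigma^2$ and $\frac1n\sum_i|\nabla f_i(x)-\nabla f(x)|^2\le\varsigma^2$ everywhere.
4. **Start:** $X_0=0$ and $f(0)-\inf f\le\Delta$.

For fixed $W,L,\Delta,\sigma,\varsigma$, let $\mathcal E_K(\gamma)$ be the supremum of the error over all such problems in all dimensions. Put $\mathcal E_K^*=\inf_\gamma\mathcal E_K(\gamma)$ and

$$\mathcal L=I-W,\qquad p_+=1-\lambda_2,\qquad p_-=1+\lambda_n,\qquad p=\min(p_+,p_-)=1-\sqrt\rho.$$

With $\dagger$ denoting the pseudoinverse, define $s\in\mathbb R_+^n$ by $s_i^2=\sum_{t\ge0}|W^tPe_i|^2=((I-W^2)^\dagger)_{ii}$. The two network quantities in our bounds are

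$$H=\max_{h\in\mathbb R^n,\ \|h\|_2\le1}\|\mathcal L^\dagger h\|_1,\qquad S(\eta)=\max\{\langle\pi,s\rangle:\ \pi\ge0,\ \bar\pi=1,\ W\pi\ge(1-\eta)\pi\}.$$

Thus $S(\eta)$ is the largest average of $s$ under a distribution that loses at most a fraction $\eta$ of its mass at any node in one round. It is nondecreasing in $\eta$. Write

$$V(\eta)=\sigma^2S(\eta)^2+\varsigma^2H^2.$$

**Theorem 1** (Convergence of D-PSGD). *Under Assumption 1, if $\eta:=\gamma L\le p/4$, then*

$$\mathcal E_K(\gamma)\le\frac{2L\Delta}{\eta K}+\frac{3\eta\sigma^2}{n}+36\eta^2\sigma^2S(\eta)^2+64\eta^2\varsigma^2H^2.$$

**Corollary 2.** *We have $\mathcal E_K^*\le8R_K$, where*

$$R_K=\inf_{0<\eta\le p}\Big\{\frac{L\Delta}{\eta K}+\frac{\eta\sigma^2}{n}+\eta^2V(\eta)\Big\}.$$

**Comparison with spectral bounds** For $\eta\le p/2$, Lemma 6(a) gives $S(\eta)^2\le\frac2n\sum_{j\ge2}(1-\lambda_j^2)^{-1}$. Also $H\le1/p_+$.

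If averaging follows the gradient step, Theorem 1 holds with the sum defining $s_i^2$ started at $t=1$, and with $W\mathcal L^\dagger$ in the definition of $H$. In that case $S(\eta)^2\le\frac2n\sum_{j\ge2}\lambda_j^2/(1-\lambda_j^2)$ and $H^2\le\rho/p^2$, so our bound implies (1).

**The rate cannot be improved** Call $W$ *transitive* if the node permutations preserving $W$ act transitively. Set $m=1$ in that case and $m=n$ otherwise.

**Theorem 3** (Lower bound). *Suppose $\nu:=\max(\sigma,\varsigma)>0$, and put*

$$\Lambda=\log\Big(e+\frac{nL\Delta}{p^2K\nu^2}\Big),\qquad M_K=m^2\Lambda+\log(nK).$$

*For every $W$ and $K$,*

$$\mathcal E_K^*\ge c\min\{R_K,\ L\Delta/M_K\}.$$

*In particular, $\mathcal E_K^*\asymp R_K$ whenever $R_K\le L\Delta/M_K$.*

Some threshold is necessary: when $\nu=0$, D-PSGD is gradient descent regardless of $W$. For transitive networks the threshold is within a logarithm of the trivial error level $L\Delta$. For all networks it is mild enough to determine when linear speedup begins.

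**Corollary 4** (Linear speedup). *Let $\sigma>0$ and $A\ge24$. Let $T$ be the least positive integer such that $\mathcal E_K^*\le A\sigma\sqrt{L\Delta/(nK)}$ for all $K\ge T$. For every $W$ and $\varsigma$,*

$$T\asymp\frac n{\eta_*^2},\qquad\eta_*=\sup\{\eta\in(0,p]:\ n\eta V(\eta)\le\sigma^2\},$$

*with constants depending only on $A$ and $L\Delta/\sigma^2$.*

**Theorem 5** (Ring and other networks). *Treat $A,L,\Delta,\sigma>0$ and $\varsigma\ge0$ as constants.*

- *If $W$ is transitive, then $S(\eta)^2=\frac1n\sum_{j\ge2}(1-\lambda_j^2)^{-1}$ and $H\asymp1/p_+$.*
- *On the ring with weights $1/3$, $T\asymp n^5$ if $\varsigma=0$, and $T\asymp n^{11}$ if $\varsigma>0$.*
- *Let $n\ge4$ and $1\le j\le\sqrt n$. Attach $j$ leaves to one vertex of a clique on $n-j$ vertices. Give each edge weight $1/n$ and put the remaining weight on the diagonal. Then $T\asymp n^3$ if $\varsigma=0$, and $T\asymp n^5j^2$ if $\varsigma>0$.*

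## 5 Conclusion

The worst-case rate of D-PSGD is governed by $p$, $H$ and $S$. The spectral estimates of the transient time are sharp on the ring, but can be off by powers of $n$ on irregular networks.

**Limitation and Future Work** We do not determine the rate when $R_K>L\Delta/M_K$. The lower bound concerns update (2) with a constant step length, and one of its instances has dimension growing with $nK$. The instances for large step lengths may use different noise distributions at different nodes, even when $\varsigma=0$. Assumption 1 allows this, but we leave open whether the same bound holds when all nodes share one oracle.

## References

- M. Glasgow, H. Yuan, T. Ma. Sharp bounds for federated averaging (Local SGD) and continuous perspective. AISTATS 2022. arXiv:2111.03741.
- A. Koloskova, N. Loizou, S. Boreiri, M. Jaggi, S. Stich. A unified theory of decentralized SGD with changing topology and local updates. ICML 2020.
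- X. Lian, C. Zhang, H. Zhang, C.-J. Hsieh, W. Zhang, J. Liu. Can decentralized algorithms outperform centralized algorithms? 2017. arXiv:1705.09056.
- Y. Lu, C. De Sa. Optimal complexity in decentralized training. ICML 2021.
- S. Pu, A. Olshevsky, I. Paschalidis. A sharp estimate on the transient time of distributed stochastic gradient descent. 2019. arXiv:1906.02702.
- Y. Takezawa, A. Koloskova, S. Stich. Improved convergence analysis of topology dependence in decentralized SGD. ICML 2026. arXiv:2606.09154.
- B. Woodworth et al. Is Local SGD better than minibatch SGD? ICML 2020. arXiv:2002.07839.

# Supplemental Materials: Proofs

We repeatedly use $\|WX\|_2\le(1-p)\|X\|_2$ for $\bar X=0$.

**Lemma 6.**

(a) *If $v\ge0$, $\mathcal Lv\le\eta v$ and $\eta\le p/2$, then $\langle v,\mathcal Lv\rangle\le\eta\|v\|_2^2$ and $\|v\|_2\le\sqrt2\,\bar v$.*

(b) *Every configuration with $\bar X=0$ satisfies $\|X\|_1\le\sqrt{\pi/2}\,H\|\mathcal LX\|_2$.*

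(c) *For $\eta>0$ there is $\phi\ge0$ with $W\phi+\eta(s+\phi)\le\phi+\eta S(\eta)\mathbf 1$. It satisfies $\bar s+\bar\phi\le S(\eta)$.*

*Proof.* (a) We have $p(\|v\|_2^2-\bar v^2)\le\langle v,\mathcal Lv\rangle\le\eta\|v\|_2^2$.

(b) For a standard Gaussian vector $g$,
$$\sqrt{2/\pi}\,\|X\|_1=\mathbb E\|Xg\|_1\le H\,\mathbb E\|\mathcal LXg\|_2\le H\|\mathcal LX\|_2.$$

(c) The program defining $S(\eta)$ is feasible and bounded. Its dual is $\min\{b:\phi\ge0,\ b\mathbf 1+(\mathcal L/\eta-I)\phi\ge s\}$. Take an optimal $\phi$. Averaging the inequality gives the second claim. □

**Proof to Theorem 1.** For a random sequence $u$, define the seminorm $[u]=(\frac1K\sum_{k<K}\mathbb E|u_k|^2)^{1/2}$. For configurations, $[X]_q$ is this seminorm of $(\|X_k\|_q)_k$. For nonnegative sequences and $0<a\le1$, the triangle inequality gives

$$u_0=0,\quad u_{k+1}\le(1-a)u_k+v_k\quad\Longrightarrow\quad[u]\le[v]/a.\tag{3}$$

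Let $g_k=\overline{\partial f(X_k)}$. Smoothness gives the usual descent inequality

$$\mathbb Ef(\bar X_{k+1})\le\mathbb Ef(\bar X_k)-\frac\gamma2\mathbb E\Big(|\nabla f(\bar X_k)|^2+(1-\eta)|g_k|^2-|\nabla f(\bar X_k)-g_k|^2\Big)+\frac{\gamma\eta\sigma^2}{2n}.$$

Since $|\nabla f(\bar X_k)-g_k|\le L\|PX_k\|_1$, summing yields

$$[\nabla f(\bar X)]^2+(1-\eta)[g]^2\le\frac{2\Delta}{\gamma K}+\frac{\eta\sigma^2}n+L^2[PX]_1^2.\tag{4}$$

We split $PX$ into four parts $Z+Y+PA+U$.

*Step 1: a slowly moving center.* Set $\tilde x_0=0$, $d_k=\bar X_k-\tilde x_k$ and $\tilde x_{k+1}=\tilde x_k+pd_k$. Then $d_{k+1}=(1-p)d_k-\gamma g_k-\gamma\bar\Xi_k$. Apply (3) to the part driven by $g$, and martingale orthogonality to the rest:

$$[d]\le\frac{\gamma[g]}p+\frac{\gamma\sigma}{\sqrt{np}}.\tag{5}$$

*Step 2: heterogeneity.* Define

$$Z_0=0,\qquad G_k=P\,\partial f(\mathbf 1\tilde x_k+Z_k),\qquad Z_{k+1}=WZ_k-\gamma G_k.$$

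Since $\|G_k\|_2\le\varsigma+L\|Z_k\|_2$, induction gives $\|Z_k\|_2\le2\gamma\varsigma/p$ and $\|G_k\|_2\le2\varsigma$.

The increments $\delta_k=\|Z_{k+1}-Z_k\|_2$ satisfy $\delta_0\le\gamma\varsigma$ and $\delta_{k+1}\le(1-p/2)\delta_k+\eta p|d_k|$. Applying (3) to $(\delta_k-\gamma\varsigma)^+$ gives $[\delta]\le\gamma\varsigma+2\eta[d]$. Now $\mathcal LZ_k=Z_k-Z_{k+1}-\gamma G_k$, so Lemma 6(b) and $H\le1/p$ give

$$[Z]_1\le4\gamma\varsigma H+3(\eta/p)[d].\tag{6}$$

*Step 3: the linear response to noise.* Let $Y_0=0$ and $Y_{k+1}=WY_k-\gamma P\Xi_k$. The noise vectors are uncorrelated across nodes and times, so $\mathbb E|Y_{k,i}|^2\le\gamma^2\sigma^2s_i^2$.

*Step 4: its amplification.* By smoothness there are random matrices $D_{k,i}$ of norm at most $L$ such that, with $D_k$ acting row by row,

$$\partial f(X_k)-\partial f(\mathbf 1\tilde x_k+Z_k)=D_k(\mathbf 1d_k+PX_k-Z_k).$$

Take $\phi$ from Lemma 6(c), and put $\chi=W\phi+\eta(s+\phi)$ and $b=\gamma\sigma S(\eta)$. Define

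$$A_0=0,\qquad B_k=WA_k-\gamma D_k(Y_k+A_k),\qquad A_{k+1,i}=\min(1,\phi_i/\chi_i)\,B_{k,i}.$$

Since $W\ge0$, induction and Minkowski's inequality show that the root mean squares of $A_{k,i}$ and $B_{k,i}$ are at most $\gamma\sigma\phi_i$ and $\gamma\sigma\chi_i$. That of $B_{k,i}-A_{k+1,i}$ is therefore at most $\gamma\sigma(\chi_i-\phi_i)^+\le\eta b$, uniformly in $i$. Moreover,

$$[\bar A]\le b,\qquad[Y]_1+[PA]_1\le\gamma\sigma(\bar s+2\bar\phi)\le2b.\tag{7}$$

*Step 5: the remainder.* The configuration $U=PX-Z-Y-PA$ has mean zero, starts at zero, and obeys

$$U_{k+1}=WU_k+P(B_k-A_{k+1})-\gamma PD_k\big(U_k+\mathbf 1(d_k-\bar A_k)\big).$$

By (3), $[U]_1\le[U]_2\le(2\eta/p)(2b+[d])$. Combining this with (5)–(7) and $\eta\le p/4$,

$$L[PX]_1\le4\eta\varsigma H+3\eta\sigma S(\eta)+\tfrac5{16}[g]+\tfrac58\sigma\sqrt{\eta/n}.$$

Bound the square by four times the sum of squares and insert it in (4). The term $\frac{25}{64}[g]^2$ is absorbed on the left, which proves the theorem.

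*The other order of updates.* Suppose $X_{k+1}=W(X_k-\gamma\partial f(X_k)-\gamma\Xi_k)$, with $s$ and $H$ modified as in Section 4. Multiply by $W$ every term carrying $\gamma$ in the recursions for $Z,Y,B,U$. In Step 2 use $\mathcal LZ_{k+1}=W(Z_k-Z_{k+1}-\gamma G_k)$.

In Step 4 use $\chi=W(\phi+\eta(s+\phi))$, reading the damping factor as $1$ if $\chi_i=0$. By duality, the least $a$ for which some $\phi\ge0$ satisfies $\chi\le\phi+\eta a\mathbf 1$ equals

$$\max\{\langle W\pi,s\rangle:\pi\ge0,\ \bar\pi=1,\ (1+\eta)W\pi\ge\pi\}.$$

For such $\pi$, the vector $W\pi$ is feasible for $S(\eta)$, so $a\le S(\eta)$. All estimates are then unchanged. □

**Proof to Corollary 2.** Given $\eta\le p$, apply Theorem 1 with $\gamma L=\eta/4$ and use the monotonicity of $S$. □

In Lemmas 7–12, $\gamma$ is fixed, $\eta=\gamma L$, $\mathcal E=\mathcal E_K(\gamma)$, and $C$ is sufficiently large. Unless specified, $f_i=f$ and there is no noise. Additive noise $\xi$ is realized by $F_i(x;\xi)=f_i(x)+\xi^\top x$.

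**Lemma 7.** (a) *Always $\mathcal E\ge L\Delta/(1+\eta K)$. If $\eta\ge2$, then $\mathcal E\ge L\Delta$.*

(b) *If $\eta<2$ and $\eta K\ge C$, then $\mathcal E\gtrsim\eta\sigma^2/n+\eta^2\sigma^2$.*

*Proof.* (a) Let $g^2=L\Delta/(1+\eta K)$. Let $f'=-g$ up to $x=\gamma gK$, after which $f'$ rises with slope $L$ to zero and stays there. Then $f(0)-\inf f\le\Delta$ and the error is $g^2$. For $\eta\ge2$, use $f=\frac L2(x-\sqrt{2\Delta/L})^2$.

(b) Use noise $\pm\sigma$ with equal probabilities. For $f=Lx^2/4$,

$$\mathbb E|f'(\bar x_k)|^2=\frac{\eta^2\sigma^2}{4n}\sum_{j<k}(1-\eta/2)^{2j}\gtrsim\frac{\eta\sigma^2}n\qquad(k\ge2/\eta).$$

For the second term take $f'(x)=\ell(2x+|x|)$ with $\ell=L/4$, and put $\theta=\gamma\ell$. Then $|f'(x)|\ge\ell|x|$ and

$$\mathbb E\bar x_{k+1}=(1-2\theta)\mathbb E\bar x_k-\theta\,\mathbb E\|x_k\|_1.\tag{8}$$

For $k\ge1$ the latest noise forces $\mathbb E\|x_k\|_1\ge\gamma\sigma$. Hence $|\mathbb E\bar x_k|\gtrsim\gamma\sigma$ for $k\ge2/\theta$. □

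**Lemma 8.** *Let $\ell\le L/18$, $\theta=\gamma\ell\le p/12$ and $\theta K\ge C\sqrt m$. Then $\mathcal E\gtrsim\theta^2\varsigma^2H^2$.*

*Proof.* Choose $h$ with $\bar h=0$, $\|h\|_2=\varsigma$ and $\|\mathcal L^\dagger h\|_1=\varsigma H$. Let $f'(x)=\ell(2x+|x|)$ and $f_i=f+h_ix$.

The update map acts on differences as $W-\theta D$, with $D$ diagonal and $I\preceq D\preceq3I$. It therefore contracts by $1-\theta$, and $\|x_{k+1}-x_k\|_2\le(1-\theta)^k\gamma\varsigma$.

Also $\|Pf'(x_k)\|_2\le3\ell\|Px_k\|_2$. This gives $\|Px_k\|_2\le\gamma\varsigma/(p-3\theta)$ and then $\|Pf'(x_k)\|_2\le\varsigma/3$. From

$$Px_k=-\mathcal L^\dagger\big(\gamma h+\gamma Pf'(x_k)+x_{k+1}-x_k\big)$$

we obtain $2\|x_k\|_1\ge\|Px_k\|_1\ge\gamma\varsigma H/2$ for $k\ge2/\theta$. By (8), $|\bar x_k|\gtrsim\gamma\varsigma H$ for $k\ge4/\theta$. □

**Lemma 9.** *Under the hypotheses of Lemma 8, if $n\theta S(\theta)^2\ge1$, then*
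$$\mathcal E\gtrsim\min\{\theta^2\sigma^2S(\theta)^2,\ \ell\Delta/m^2\}.$$

*Proof.* Assume $\sigma>0$, and put $b=\gamma\sigma S(\theta)$ and $R=16mb$. After decreasing $\sigma$ if necessary, we may assume $6\ell R^2\le\Delta$. It suffices to produce error $\gtrsim\ell^2b^2$.

*Step 1: the instance.* For $w=(x,y)\in\mathbb R\times\mathbb R^d$ with $d=(nK)^2$, let

$$F(w)=\ell\big(|y|^2-\tfrac32x^2-x|w|\big),\qquad f(w)=F(w)+6\ell\big((|x|-R)^+\big)^2.$$

The Hessian of $x|w|$ has norm at most $3$ off the origin. So $F$ is $6\ell$-smooth and $f$ is $18\ell$-smooth. Since $F\ge-3\ell x^2$, we have $f\ge-6\ell R^2$.

All nodes start at a point $(z,0)$ to be chosen; a translation moves it to the origin. We analyze the run on $F$, and check that it stays in $|x|\le R$, where $f=F$.

The noise is $\pm\sigma e_J$ in the $y$ coordinates, with uniform sign and uniform $J\in\{1,\dots,d\}$. With probability at least $1/2$, all $nK$ noise vectors are orthogonal. We work on this event. Any two of its outcomes differ by an orthogonal map of $\mathbb R^d$, which preserves $F$. Hence $x_{k,i}$ and $|y_{k,i}|$ are deterministic continuous functions of $z$. For transitive $W$, they do not depend on $i$.

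The dynamics are

$$x_{k+1}=Wx_k+\theta(3x_k+\psi_k),\qquad y_{k+1}=(W-\theta D_k)y_k-\gamma\Xi_k.$$

Here $D_k$ is diagonal with entries $2-x/|w|\in[1,3]$, and $\psi_k$ has entries $\psi=|w|+x^2/|w|$, both evaluated at $w_{k,i}$. We read $x/|w|$ as $0$ at the origin. Note that

$$\max(2|x|,|y|)\le\psi\le2|x|+|y|.\tag{9}$$

In particular $|\partial_xF|\ge\ell(|x|-|y|)$ and $|\nabla_yF|\ge\ell|y|$, so $|\nabla F(w)|\ge\ell|x|/2$.

*Step 2: the noise spreads the nodes.* Fix $i$ and $k\ge1/p$. Let $q_0=e_i$ and $q_{t+1}=(W-\theta D_{k-1-t})q_t$. Orthogonality gives $|y_{k,i}|^2=\gamma^2\sigma^2\sum_{t<k}|q_t|^2$. Also

$$W^tPe_i=Pq_t+\theta\sum_{j<t}W^{t-1-j}PD_{k-1-j}q_j.$$

Young's convolution inequality gives

$$(1-e^{-2})s_i^2\le\sum_{t<k}|W^tPe_i|^2\le(1+3\theta/p)^2\sum_{t<k}|q_t|^2.$$

Hence $|y_{k,i}|\ge\gamma\sigma s_i/2$.

*Step 3: choosing $z$.* Put $\varepsilon=2\sqrt m\,b$. We have $\|s\|_2\le\sqrt m\,\bar s\le\sqrt m\,S(\theta)$. Unrolling (2) gives

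$$\|Pw_k\|_2\le\gamma\sigma\|s\|_2+(6\theta/p)\max_{j<k}\|Pw_j\|_2,$$

so $\|Pw_k\|_2\le\varepsilon$. With $\bar D_k$ the mean diagonal entry,

$$\bar y_{k+1}=(1-\theta\bar D_k)\bar y_k-\theta\,\overline{D_kPy_k}-\gamma\bar\Xi_k.$$

Thus $|\bar y_k|\le3\varepsilon+\gamma\sigma/\sqrt{n\theta}\le3.5\varepsilon$. By (9),

$$3\bar x_k\le(\bar x_{k+1}-\bar x_k)/\theta\le3\bar x_k+2|\bar x_k|+6.5\varepsilon.$$

So $\bar x_k$ keeps increasing once it is positive, and keeps decreasing once it is at most $-7\varepsilon$. By the intermediate value theorem, some $z$ gives $\bar x_K=0$. For this $z$ we have $-7\varepsilon\le\bar x_k\le0$ for all $k\le K$. Therefore

$$\|x_k\|_2\le8\varepsilon,\qquad|x_{k,i}|\le8\sqrt m\,\varepsilon=R.$$

Also $f(z,0)\le0$, so the instance is admissible.

*Step 4: the mean is displaced.* Let a hat denote the average over $0\le k<K$, and put $\beta=8\varepsilon/(\theta K)$. Then

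$$\mathcal L\hat x=\theta(3\hat x+\hat\psi)-(x_K-x_0)/K.\tag{10}$$

Let $\mu=\frac1K\sum_{k<K}|\bar x_k|$. Averaging (10) over nodes gives $\|\hat\psi\|_1\le3\mu+\beta$.

By (9), $x_{k+1}^-\le(W+\theta I)x_k^-$. Averaging over time shows that $v=\widehat{x^-}+\beta\mathbf 1$ satisfies $\mathcal Lv\le\theta v$. Moreover $v\ge-\hat x$ and $\bar v\le\|\hat\psi\|_1/2+\beta$.

Let $\pi$ attain $S(\theta)$. Lemma 6(a) applies to both $\pi$ and $v$. By Cauchy–Schwarz for the form $\langle\cdot,\mathcal L\cdot\rangle$, we have $|\langle\pi,\mathcal Lv\rangle|\le\theta\|\pi\|_2\|v\|_2\le2\theta\bar v$. Pair (10) with $\pi$ and use $3\pi-\mathcal L\pi/\theta\ge0$:

$$\langle\pi,\hat\psi\rangle\le\langle3\pi-\mathcal L\pi/\theta,\ v\rangle+3\beta\le8\bar v+3\beta\le12\mu+15\beta.$$

Step 2 and (9) give $\langle\pi,\hat\psi\rangle\ge b/4$. The hypothesis $\theta K\ge C\sqrt m$ gives $15\beta\le b/8$. Thus $\mu\ge b/96$, and the gradient bound of Step 1 finishes the proof. □

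It remains to treat step lengths above the spectral gap. Put $a_0=\nu/(2\sqrt{nK})$.

**Lemma 10.** *Let $F$ be $L$-smooth, let $w$ be a configuration with $\|w\|_2^2\le2$, and let $0<a\le a_0$. There is a problem satisfying parts 1 and 3 of Assumption 1 on which, with probability at least $1/2$, every node $i$ receives the gradient $\nabla F-aw_i$ in all $K$ iterations. Its objective is either $f(z)=F(z)$ or $f(z)=F(z)-a\,\bar w\cdot z$.*

*Proof.* If $\nu=\varsigma$, take $f_i(z)=F(z)-a\,w_i\cdot z$.

Otherwise take $f_i=F$ with noise $aw_i(B/\delta_i-1)$, where $B$ is Bernoulli with mean $\delta_i=|w_i|^2/(4nK)$. Use no noise if $w_i=0$. The variance is at most $4nKa^2\le\sigma^2$. The probability that some $B$ equals $1$ is at most $K\sum_i\delta_i\le1/2$. □

**Lemma 11.** *If $Cp_+\le\eta<2$ and $\eta K\ge C\Lambda$, then $\mathcal E\gtrsim L\Delta/(m^2\Lambda)$.*

*Proof.* Let $\ell=c_0L$ for a small absolute constant $c_0$, and let $\theta=\gamma\ell$. We first find a 2-homogeneous function $Q(x,y)\ge0$ with $O(1)$-Lipschitz gradient, a configuration $w=(x,y)$ with $\|x\|_2=\|y\|_2=1$, and $\alpha,\beta\in[0,2p_+]$ such that

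$$\mathcal Lx+\theta\nabla_xQ(w)=\alpha x,\qquad\mathcal Ly+\theta\,\partial_yQ(w)=\beta y,\tag{11}$$

$$\max_i|w_i|\le\sqrt{2m},\qquad\bar y\ge m^{-1/2},\qquad\partial_yQ(\bar w)\ge\bar y/2.\tag{12}$$

*Transitive $W$.* The projector onto the $\lambda_2$-eigenspace has rows of equal norm. Let $x_i$ be its normalized rows, and let $y_i=1$. Take $Q=(|x|^2-y^2)^2/(|x|^2+y^2)$, $\alpha=p_+$ and $\beta=0$. Then $\nabla Q(w_i)=0$ and $\bar w=(0,1)$, which give (11) and (12).

*General $W$.* Take $Q=x^2y^2/(x^2+y^2)$ on $\mathbb R^2$. Over $\|x\|_2=\|y\|_2=1$, minimize

$$J=\langle x,\mathcal Lx\rangle+\langle y,\mathcal Ly\rangle+\frac{2\theta}n\sum_iQ(x_i,y_i).$$

A $\lambda_2$-eigenvector $u$ satisfies $\langle u^\pm,\mathcal Lu^\pm\rangle\le p_+\|u^\pm\|_2^2$, because $\langle u^+,\mathcal Lu^-\rangle\le0$. Testing with the normalized $u^+$ and $u^-$ gives $\min J\le2p_+$.

Taking absolute values does not increase $J$, so there is a minimizer with $x,y\ge0$. By symmetry assume $\bar y\le\bar x$. Its Lagrange equations are (11). Pairing them with $x$ and $y$ shows $\alpha,\beta\ge0$ and $\alpha+\beta=\min J$. The first two claims in (12) follow from the normalization. The third follows from $\partial_yQ=2x^4y/(x^2+y^2)^2$.

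*The instance.* Put $r=8\Lambda/K$, $\tau^2=c_1\Delta/(mL)$ and $R=\tau\sqrt{2m}$, with $c_1$ a small absolute constant. For large $C$ we have $2p_++r\le\theta/8$. At a point $z=(x,y)$ define

$$F(z)=\ell Q(z)-\frac{\alpha+r}{2\gamma}|x|^2-\frac{\beta+r}{2\gamma}y^2+\ell\big((|z|-R)^+\big)^2.$$

This function is $L$-smooth if $c_0$ is small.

Let $t_0=0$ and $t_{k+1}=(1+r)t_k+\gamma a$, with $a$ chosen so that $t_K=\tau$. By the AM–GM inequality,

$$\tau\ge\gamma aK(1+r)^{(K-1)/2}\ge\gamma aKe^\Lambda.$$

Since $\eta\ge p$, the definition of $\Lambda$ gives $a\le a_0$. Since $\theta K\ge64$, also $a\le\ell\tau/64$.

Apply Lemma 10. In both of its cases $f(0)=0$ and

$$f(z)\ge-\tfrac\ell{16}|z|^2-\ell R|z|+\ell\big((|z|-R)^+\big)^2\ge-O(\ell R^2)\ge-\Delta.$$

On the event of that lemma, (11) and homogeneity give $X_k=t_kw$ for all $k\le K$. By (12),

$$\partial_yf(t_k\bar w)\ge\ell\bar y\,(3t_k/8-\tau/64).$$

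Finally $t_{k+1}-t_k\le9\Lambda\tau/K$, so $t_k\ge\tau/2$ for at least $\lfloor K/(18\Lambda)\rfloor\gtrsim K/\Lambda$ indices $k<K$. The error is therefore $\gtrsim\ell^2\tau^2/(m\Lambda)\asymp L\Delta/(m^2\Lambda)$. □

**Lemma 12.** *If $4p_-\le\eta<2$ and $\eta K\ge C(\Lambda+\log(nK))$, then $\mathcal E\ge L\Delta$.*

*Proof.* Let $u$ be a $\lambda_n$-eigenvector with $\|u\|_2=1$, so that $\bar u=0$. Apply Lemma 10 with $F=Lx^2/4$, $w=u$ and $a=a_0$. On its event $x_k=t_ku$, where

$$t_k=\frac{\gamma a_0}{2+r}\big(1-(-1-r)^k\big),\qquad r=\frac\eta2-p_-\in[\eta/4,1].$$

Let $\tau=\max_{k\le K-3}|t_k|$. Then

$$\omega:=|t_{K-2}|-\tau\ge\frac{\gamma a_0}3\big(r(1+r)^{K-3}-2\big)\ge\gamma a_0e^{c\eta K}.$$

Choose the sign of $u$ so that an entry of $t_{K-2}u$ of largest modulus is positive. Add $\frac L4((x-\tau\max_i|u_i|)^+)^2$ to $F$. The new function is $L$-smooth and minimized at $0$, and the iterates through time $K-2$ are unchanged.

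At the next step $|\bar x_{K-1}|\ge\eta\omega/(2n)$, and $|f'(x)|\ge L|x|/2$ everywhere. Using $\eta\ge1/K$,

$$\mathcal E\ge\frac1{2K}\Big(\frac{L\eta\omega}{4n}\Big)^2\gtrsim\frac{\nu^2e^{2c\eta K}}{n^3K^6}.$$

Since $L\Delta\le K\nu^2e^\Lambda$, the claim follows for large $C$. □

**Proof to Theorem 3.** Fix $\gamma$ and put $\eta=\gamma L$. Choose a large absolute constant $C_0$, and then a much larger $C_1$.

If $\eta\ge2$ or $\eta K\le C_1M_K$, Lemma 7(a) gives $\mathcal E_K(\gamma)\gtrsim L\Delta/M_K$. So assume $\eta<2$ and $\eta K>C_1M_K$.

If $\eta\ge C_0p$, the same bound follows from Lemma 11 when $p=p_+$, and from Lemma 12 when $p=p_-$.

If $\eta<C_0p$, take $\ell=L/(18C_0)$, so that $\theta=\gamma\ell\le p/18$. Lemmas 7–9 give

$$\mathcal E_K(\gamma)\gtrsim\frac{L\Delta}{\theta K}+\frac{\theta\sigma^2}n+\theta^2\varsigma^2H^2+\min\Big\{\theta^2\sigma^2S(\theta)^2,\frac{L\Delta}{m^2}\Big\}.$$

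(If $n\theta S(\theta)^2<1$, the second term dominates the last and Lemma 9 is not needed.) The right side is at least $\min\{R_K,L\Delta/M_K\}$. □

**Proof to Corollary 4.** Constants may now depend on $A$ and $L\Delta/\sigma^2$. Put

$$K_*=\frac{nL\Delta}{\sigma^2\eta_*^2},\qquad\eta_K=\sqrt{\frac{nL\Delta}{\sigma^2K}},\qquad\Gamma_K=\sigma\sqrt{\frac{L\Delta}{nK}}=\frac{L\Delta}{\eta_KK}=\frac{\eta_K\sigma^2}n.$$

If $K>K_*$, then $\eta_K<\eta_*$ and $R_K\le3\Gamma_K$. Corollary 2 gives $T\le K_*+1\lesssim K_*$.

For the converse we need two facts. First, Lemma 7 implies $\mathcal E_K^*\gtrsim\min\{L\Delta,(L\Delta\sigma/K)^{2/3}\}$. At $K=T$ this gives $T\gtrsim n^3$.

Second, $R_K<a\Gamma_K$ with $a\ge1$ implies $K\ge K_*/a^6$. Indeed, some $\eta\le p$ then has $\eta\ge\eta_K/a$ and $\eta^2V(\eta)\le a\Gamma_K\le a^2\eta\sigma^2/n$. By the monotonicity of $V$, $\eta_*\ge\eta/a^2\ge\eta_K/a^3$.

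Now let $B$ be a large constant and $K=\lceil K_*/B\rceil$. If $K_*\le B$ or $T>K$, we are done. Otherwise Theorem 3 gives $\min\{R_K,L\Delta/M_K\}\lesssim\Gamma_K$. For large $B$ the second fact excludes $R_K\lesssim\Gamma_K$. As $\Lambda\le\log(e+K_*/K)$, we get

$$\sqrt{nK}\lesssim M_K\le n^2\log(e+B)+\log(nK).$$

With $B$ fixed, it follows that $K_*\le BK\lesssim n^3\lesssim T$. □

**Proof to Theorem 5.** For transitive $W$ the vector $s$ is constant, so $S(\eta)^2=\frac1n\operatorname{tr}(I-W^2)^\dagger$. Lemma 6(b), applied to the normalized projector rows of Lemma 11, gives $1\le\sqrt{\pi/2}\,Hp_+$. Hence $H\asymp1/p_+$.

The ring has eigenvalues $\frac13+\frac23\cos(2\pi j/n)$. So $p\asymp n^{-2}$, $S^2\asymp n$ and $H\asymp n^2$. Thus $\eta_*\asymp n^{-2}$ if $\varsigma=0$, and $\eta_*\asymp n^{-5}$ otherwise.

For the clique with leaves, call the attachment vertex the hub, and call the other $q=n-j-1$ clique vertices inner. The eigenvalues of $W$ are $1$, $0$, $j/n$ with multiplicity $q-1$, and $1-1/n$ with multiplicity $j$. So $p=1/n$. The last eigenspace consists of the mean-zero vectors that vanish at the hub and are constant on inner vertices.

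Such vectors satisfy $\|u\|_1\le2\sqrt{j/n}\,\|u\|_2$, with equality up to a constant when $u$ is constant on the leaves. On the other eigenspaces $\mathcal L^\dagger$ has norm at most $2$. Hence $H\asymp\sqrt{nj}$.

The projector onto the last eigenspace has diagonal entry $1/q-1/(n-1)=O(j/n^2)$ at inner vertices and $0$ at the hub. So $s_i\asymp1$ off the leaves, while $s_i\le\sqrt n$ on them.

Let $\eta\le1/(2n)$, and let $\pi$ be feasible for $S(\eta)$. The constraint at the hub gives $\pi_{\rm hub}\le2$. The constraint at a leaf $i$ gives $\pi_i\le2\pi_{\rm hub}\le4$. Therefore $1\lesssim\bar s\le S(\eta)\lesssim1+j/\sqrt n\lesssim1$.

Thus $\eta_*\asymp1/n$ if $\varsigma=0$, and $\eta_*\asymp1/(n^2j)$ otherwise. Corollary 4 gives all the stated transient times. □
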